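# Sharp thresholds for the Laplace approximation, with application to nonlinear elliptic inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Laplace approximation (LA) is accurate for a class of nonlinear inverse problems in function space. The prior is a fixed Matérn field of smoothness $\nu$ on the $d$-dimensional torus, the forward map smooths by $\kappa$ derivatives, and the noise level tends to zero. We compute the total variation error of the LA, including its constant, and find a transition at $\nu=\kappa+d/2$. Below the transition, unresolved fine scales move the posterior many standard deviations away from its mode. Applying the LA to explicitly shifted data restores accuracy for all $\nu>\max(\kappa,d/2)$. For $\nu\le\kappa$, no Gaussian approximation is accurate. For planar Darcy flow with a complete family of sources, and for the Schrödinger equation in dimension at most three, these results cover every $\nu>0$.

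**AMS 2020 Subject Classification:** 62F15, 62G20, 35R30

**Keywords:** Laplace approximation, nonlinear inverse problems, Matérn prior, homogenization

## 1 Introduction

Large-scale Bayesian inversion often relies on the Laplace approximation (LA) [24, 25]. This is the Gaussian centered at the maximum a posteriori (MAP) point, with precision equal to the Hessian there. In a typical application the unknown is the log-coefficient of a PDE, the prior is a fixed Gaussian field, and the posterior is non-Gaussian because the forward map is nonlinear. We ask whether the LA can be trusted in this situation as the data become informative.

In dimension $p$ and at noise level $n^{-1/2}$, the total variation (TV) error of the LA is small if $n\gg p^2$, up to model-dependent factors [11, 12]. Katsevich and Spokoiny [14] unified these bounds with that of [22], and replaced $p$ by an adjustable effective dimension. They obtained dimension-free upper bounds for a generalized linear inverse problem. There the forward operator is linear, the posterior is log-concave, and a bound on the MAP is assumed. To our knowledge, no sharp criterion is known for a nonlinear PDE problem in function space.

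We consider observations
$$Y=G(\theta^*)+n^{-1/2}W, \tag{1.1}$$
where $W$ is white noise and $G$ smooths by $\kappa$ derivatives. The prior on $\mathbb T^d$ is
$$\Pi=\mathcal N\big(0,(1-\Delta)^{-\alpha}\big),\qquad \alpha=\nu+d/2,\quad \nu>0.$$
It does not depend on $n$ and has no frequency cutoff. Put
$$K=n^{1/(2\alpha+2\kappa)},\qquad p=K^d,\qquad \mu=\max(\kappa,d/2),\qquad \Delta_n=\sqrt n\,K^{-2\nu}=K^{\kappa+d/2-\nu}.$$

The data resolve frequencies up to $K$, so $p$ is the effective dimension. The remaining fluctuations have pointwise variance of order $K^{-2\nu}$. A nonlinear map converts this variance into a systematic change in the predicted data. The posterior compensates for the change, but the MAP does not. The ratio of the change to the noise level is $\Delta_n$.

Our main contributions are as follows, under assumptions stated in Section 2.

1. **The exact error of the LA.** If $\nu>\kappa+d/2$, the TV error is $(B+o(1))\Delta_n/\sqrt{2\pi}$, with an explicit constant $B$. If $\mu<\nu<\kappa+d/2$ and $B>0$, the error tends to one. In that range, LA credible intervals for smooth linear functionals can have vanishing posterior probability.
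2. **A correction.** Finitely many further Laplace approximations, with shifted data, produce a Gaussian that is accurate in TV whenever $\nu>\mu$.
3. **An obstruction.** If $\nu\le\kappa$, no Gaussian is accurate. Thus, when $d\le2\kappa$, the corrected LA succeeds for every smoothness at which any Gaussian method can.

### 1.1 Application to elliptic inverse problems

We verify the assumptions for Darcy flow, $-\nabla\cdot(e^\theta\nabla u_j)=g_j$, and for the Schrödinger equation, $-\Delta u+e^\theta u=g$. For a truth drawn from the prior, and a complete family of sources in the Darcy case, the outcome is the following.

| Problem | No Gaussian is accurate | LA fails, corrected LA is accurate | LA is accurate |
|---|---|---|---|
| Darcy, $d=2$ | $\nu\le1$ | $1<\nu\le2$ | $\nu>2$ |
| Darcy, $d=3$ | $\nu\le1$ | $3/2<\nu\le5/2$ | $\nu>5/2$ |
| Schrödinger, $d\le3$ | $\nu\le2$ | $2<\nu\le2+d/2$ | $\nu>2+d/2$ |

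The widely used bi-Laplacian prior [25] has $\alpha=2$. It lies in the first regime in all three cases.

The results have three limitations. The range $1<\nu\le3/2$ for three-dimensional Darcy flow remains open. Darcy flow with a single source is not covered, because its linearization is not elliptic. Finally, the MAP is taken over a fixed Sobolev ball of arbitrarily large radius. We prove rates for the prior conditioned on this ball, and the thresholds above for the unconditioned prior.

### 1.2 Related work

For nonlinear forward maps, the LA is analyzed in fixed dimension in [21] and in growing finite dimension in [9]. The work [23] obtains Gaussian approximations after relaxing the forward relation. Numerical evidence that Gaussian approximations can be poor in reservoir models is given in [10]. Bernstein–von Mises theorems for nonlinear inverse problems [18, 19] concern weak topologies or functionals, and [20] constructs log-concave approximations for truncated priors.

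More recently, [8] proved Wasserstein accuracy of the LA for truncated priors, when the forward map is a differential operator. The work [15] treats continuum limits for a linear forward map, with regularization that grows with the information. Higher-order refinements of the LA in finite dimension appear in [13, 16, 26].

The form of our correction has precedents. A trace of the second derivative against the covariance appears in the second-order Kalman filter [1] and in Laplace corrections to the posterior mean [13, 24]. Iteratively updating such a term is related to [5, 7]. What is new here is the analysis in function space, the sharp thresholds, and the impossibility theorem.

### Organization

Section 2 gives the general results and proves the TV asymptotics. Section 3 treats the two PDEs. The remaining proofs are in the appendices.

### Notation

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ and $\langle k\rangle=(1+|k|^2)^{1/2}$. We write $\|\cdot\|_t$ for the $H^t$ norm and $P_\Lambda$ for the projection onto frequencies $|k|\le\Lambda$. The space $c^\sigma$ is the closure of the smooth functions in the Hölder space $C^\sigma$. For a quadratic form $Q$, the law $\mathcal N(0,Q^{-1})$ is the Gaussian with Cameron–Martin norm $Q^{1/2}$. The standard normal distribution function is $\Phi$. Constants in $\lesssim$ and $\asymp$ do not depend on $n$. Standard facts on Gaussian measures are taken from [3].

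## 2 Main results in the general setting

### 2.1 Set-up

The data space $\mathcal Y$ is a Hilbert space with an orthonormal basis $(y_i)$ and weights $\lambda_i\ge1$ satisfying $\#\{i:\lambda_i\le\lambda\}\lesssim\lambda^d$. The space $\mathcal Y^t$ has norm $\|y\|_t^2=\sum_i\lambda_i^{2t}\langle y,y_i\rangle^2$. The basic example is $\mathcal Y^t=H^t$.

Fix $\kappa\ge d/4$ and write $J_\theta=DG_\theta$. In the next two assumptions $1\le k\le3$, and the bounds are locally uniform in $\theta$ in the stated space.

**Assumption 2.1 (Smoothing).** For each $s>\mu$, the map $G:H^s\to\mathcal Y^{s+\kappa}$ is $C^3$, and
$$\|D^kG_\theta[v_1,\dots,v_k]\|_0\lesssim\|v_1\|_{-\kappa}\prod_{i\ge2}\|v_i\|_s .$$

**Assumption 2.2 (Product-type nonlinearity).** For each $\sigma\in(0,1)$, the map $G:c^\sigma\to\mathcal Y^\kappa$ is $C^3$. For finite $q_i$ with $\sum_i1/q_i\le1/2$,
$$\|D^kG_\theta[v_1,\dots,v_k]\|_\kappa\lesssim\prod_i\|v_i\|_{L^{q_i}} .$$

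**Assumption 2.3 (Symbols).** For smooth $\theta$, the operator $J_\theta^*J_\theta$ is classical pseudodifferential of order $-2\kappa$, with principal symbol $a_\theta$. For each basis vector $\psi=y_i$, the form $\langle\psi,D^2G_\theta[\cdot,\cdot]\rangle$ is given by a classical operator of order zero, with principal symbol $b_{\theta,\psi}$.

These assumptions are in force throughout. We call $\theta\in H^s$, $s>\mu$, *elliptic* if $\|J_\theta v\|_0\gtrsim\|v\|_{-\kappa}$. This is an open condition. Define
$$Q^\theta(v)=n\|J_\theta v\|_0^2+\|v\|_\alpha^2 .$$

**Lemma 2.4 (Mean linearization error).** Let $\nu>\mu$, let $\theta\in H^s$ be elliptic, and let $h\sim\mathcal N(0,(Q^\theta)^{-1})$. Then
$$\mathsf m(\theta)=\lim_{n\to\infty}\tfrac12K^{2\nu}\,\mathbb E\,D^2G_\theta[h,h]$$
exists in $\mathcal Y$ and is continuous in $\theta\in H^s$. For smooth $\theta$,
$$\langle\mathsf m(\theta),\psi\rangle=\frac1{2(2\pi)^d}\int_{\mathbb T^d}\int_{\mathbb R^d}\frac{b_{\theta,\psi}(x,\xi)}{a_\theta(x,\xi)+|\xi|^{2\alpha}}\,d\xi\,dx. \tag{2.1}$$

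The proof is in Appendix B. The displacement that best compensates for $\mathsf m$, and its size, are
$$\beta(\theta)=\operatorname*{argmin}_{v\in H^{-\kappa}}\|J_\theta v+\mathsf m(\theta)\|_0,\qquad B(\theta)=\|J_\theta\beta(\theta)\|_0 .$$
Thus $B(\theta)>0$ unless $\mathsf m(\theta)$ is orthogonal to the range of $J_\theta$.

For $m\in\mathcal Y$, the negative log likelihood of the shifted data $Y-m$ is
$$\Psi_m(\theta)=\tfrac n2\|G(\theta)\|_0^2-n\langle Y-m,G(\theta)\rangle .$$
The posterior is $\pi\propto e^{-\Psi_0}\Pi$.

When $\nu>\mu$, fix $\bar s\in(\mu,\nu)$ and $R>0$. Let $\Theta=\{\|\theta\|_{\bar s}\le R\}$, and let $\pi_\Theta$ be $\pi$ conditioned on $\Theta$. Define
$$\hat\theta_m=\operatorname*{argmin}_{\theta\in\Theta}\big\{\Psi_m(\theta)+\tfrac12\|\theta\|_\alpha^2\big\},\qquad Q_m(v)=D^2\Psi_m(\hat\theta_m)[v,v]+\|v\|_\alpha^2,$$
and $\gamma_m=\mathcal N(\hat\theta_m,Q_m^{-1})$. The ordinary LA is $\gamma_0$.

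**Definition 2.5.** The truth $\theta^*$ is *regular* if:

1. $\|\theta^*\|_{\bar s}<R$ and $\sup_{\Lambda\ge1}\Lambda^\nu\|\theta^*-P_\Lambda\theta^*\|_0<\infty$;
2. $\theta^*$ is elliptic;
3. $G(\theta)\ne G(\theta^*)$ for every other $\theta\in\Theta$.

The supremum in the first condition is finite for $\Pi$-almost every $\theta^*$, by chi-square tail bounds on dyadic blocks.

### 2.2 Concentration

Fix $s\in(\mu,\bar s)$ and put $\tau=K^{s-\alpha}$. We use two norms,
$$\|v\|_{\mathsf H}^2=n\|v\|_{-\kappa}^2+\|v\|_\alpha^2,\qquad \|v\|_{\mathsf D}^2=n\|v\|_{-\kappa}^2+\tau^{-2}\|v\|_s^2 .$$
The first is comparable to the Hessian norm. The second plays the role of the free matrix in [14]. Comparing Fourier weights gives
$$\|v\|_t\le K^{t-\alpha}\|v\|_{\mathsf H}\quad(-\kappa\le t\le\alpha),\qquad \|v\|_{\mathsf D}\le\sqrt2\,\|v\|_{\mathsf H}. \tag{2.2}$$
Call $m$ *admissible* if $n\|m\|_0^2\le p$.

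**Theorem 2.6.** Let $\nu>\mu$ and let $\theta^*$ be regular. There are a constant $C_0$ and events $\Omega_n$, of probability tending to one, on which the following hold uniformly over admissible $m$. Here
$$\mathcal U=\{\theta\in\Theta:\|\theta-\theta^*\|_{\mathsf D}\le C_0\sqrt p\}.$$

1. The minimizer $\hat\theta_m$ is unique and lies in $\mathcal U$, and $\|\hat\theta_m-\theta^*\|_{\bar s}\to0$.
2. We have $\pi_\Theta(\mathcal U^c)\le e^{-p}$, and $\gamma_m(\mathcal U^c)$ decays faster than any power of $K$.
3. For $\theta\in\mathcal U$,
$$D^2\Psi_m(\theta)[v,v]+\|v\|_\alpha^2=\big(1+O(K^{s-\nu})\big)Q^{\theta^*}(v)\asymp\|v\|_{\mathsf H}^2, \tag{2.3}$$
$$|D^3\Psi_m(\theta)[v_1,v_2,v_3]|\lesssim\tau\prod_i\|v_i\|_{\mathsf D}. \tag{2.4}$$

The proof is in Appendix A. It requires neither global convexity nor a quantitative global stability estimate.

### 2.3 TV accuracy of the LA

In this subsection $\nu>\mu$, the truth is regular, $B=B(\theta^*)$ and $\beta=\beta(\theta^*)$. Limits are in probability under (1.1).

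**Theorem 2.7 (Exact error).**

1. If $\nu>\kappa+d/2$, then $\Delta_n^{-1}\operatorname{TV}(\pi_\Theta,\gamma_0)\to B/\sqrt{2\pi}$.
2. If $\nu=\kappa+d/2$, then $\operatorname{TV}(\pi_\Theta,\gamma_0)\to2\Phi(B/2)-1$.
3. If $\nu<\kappa+d/2$ and $B>0$, then $\operatorname{TV}(\pi_\Theta,\gamma_0)\to1$.

To correct the LA, define
$$\mathcal M(m)=\tfrac12\,\mathbb E\,D^2G_{\hat\theta_m}[h,h],\quad h\sim\mathcal N(0,Q_m^{-1}),\qquad m_0=0,\quad m_{j+1}=\mathcal M(m_j).$$
Each step evaluates a trace, subtracts it from the original data, and recomputes the LA. No knowledge of $\theta^*$ is used.

**Theorem 2.8 (Corrected LA).** For fixed $j\ge1$ and $\varepsilon>0$, with probability tending to one,
$$\operatorname{TV}(\pi_\Theta,\gamma_{m_j})\lesssim K^{\varepsilon}\Big(K^{\mu-\nu}+\Delta_nK^{-j(2\nu-\mu-\kappa)}\Big).$$
In particular, the error tends to zero for some $j=j(\nu,\kappa,d)$. Moreover,
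$$K^{2\nu}(\hat\theta_{m_j}-\hat\theta_0)\to\beta\quad\text{in }H^{-\kappa}. \tag{2.5}$$

The failure of the ordinary LA is already visible in scalar quantities.

**Corollary 2.9.** Let $\nu<\kappa+d/2$, and let $\psi\in H^\kappa$ satisfy $\langle\beta,\psi\rangle\ne0$. Then the central LA credible interval for $\langle\theta,\psi\rangle$, at any fixed level, has $\pi_\Theta$-probability tending to zero.

### 2.4 Rough priors

An impossibility theorem needs a condition that excludes linear maps. Let $E_\Lambda$ be the space of real trigonometric polynomials with frequencies $\Lambda<|k|\le2\Lambda$.

**Assumption 2.10 (Curvature at fine scales).** There is a smooth $\phi$ such that
$$H_\theta[v,v']=\langle J_\theta\phi,D^2G_\theta[v,v']\rangle$$
is a bounded form on $L^2$ that depends continuously, in operator norm, on $\theta\in c^\sigma$ for each $\sigma\in(0,1)$. Moreover,
$$\liminf_{\Lambda\to\infty}\Lambda^{-d}\,\big\|H_\theta|_{E_\Lambda}\big\|_{\mathrm{HS}}^2>0\quad\text{for $\Pi$-almost every }\theta .$$

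**Theorem 2.11 (No Gaussian approximation).** Suppose Assumption 2.10 holds and $\theta^*\sim\Pi$. For each $n$, let $\gamma_Y$ be any Gaussian measure on $L^2$ that depends measurably on the data.

1. If $\nu<\kappa$, then $\mathbb E\operatorname{TV}(\pi,\gamma_Y)\to1$.
2. If $\nu=\kappa$, then $\liminf_n\mathbb E\operatorname{TV}(\pi,\gamma_Y)>0$.

The proof is in Appendix C. For $\nu<\kappa$, the data confine the posterior to a thin neighborhood of a quadric, while many directions remain as spread out as under the prior. A Gaussian cannot have both properties.

### 2.5 Comparison to prior work

Since $\Delta_n=K^{2\kappa}p/\sqrt n$, the condition for accuracy of the LA is
$$n\gg p^{\,2+4\kappa/d}.$$
For planar Darcy flow this reads $n\gg p^4$, whereas $n\gg p^2$ holds for every $\nu>0$. The model-dependent factors in the known bounds therefore decide the answer. Also, stronger smoothing improves the bound of [14] in their generalized linear model. Here it raises the threshold, because the nonlinearity acts before the smoothing and moves high frequencies into well-observed low ones.

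Once Theorem 2.6 is available, the operator-norm argument of [14] applied in the norm $\|\cdot\|_{\mathsf D}$ gives an upper bound of order $\tau p=K^{s+d/2-\nu}$. This has almost the correct exponent when $d\le2\kappa$. For three-dimensional Darcy flow it requires $\nu>3$ in place of $\nu>5/2$. It gives no lower bound, and no information below the threshold.

**Proof comparison.** We follow [11, 12, 14] in combining Pinsker's inequality with a log-Sobolev inequality. We need it in function space.

**Lemma 2.12.** Work on $\Omega_n$, and write $\pi_{\mathcal U}$ for $\pi$ conditioned on $\mathcal U$. Let $\eta\propto e^F\pi_{\mathcal U}$ be a probability measure, with $F$ of class $C^1$ on $H^s$. Then
$$\operatorname{TV}(\pi_{\mathcal U},\eta)^2\lesssim\mathbb E_\eta\sup_{\|v\|_{\mathsf H}\le1}|DF(\theta)v|^2 .$$

*Proof.* Let $g=d\eta/d\pi_{\mathcal U}$. It is bounded, because $\mathcal U$ is compact in $H^s$. Let $\mathcal T_\Lambda$ be generated by the Fourier coefficients with $|k|>\Lambda$. Under $\pi_{\mathcal U}$,
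$$\operatorname{Ent}(g)=\mathbb E\operatorname{Ent}(g\mid\mathcal T_\Lambda)+\operatorname{Ent}(\mathbb E[g\mid\mathcal T_\Lambda]).$$
By (2.3), each conditional law is a finite-dimensional measure on a convex set, uniformly log-concave in the norm $\|\cdot\|_{\mathsf H}$. The Bakry–Émery inequality [2] bounds the first term by the asserted right-hand side. The second term tends to zero as $\Lambda\to\infty$, by reverse martingale convergence. Indeed, the tail $\sigma$-field is trivial under $\Pi$, and hence under $\pi_{\mathcal U}\ll\Pi$. Pinsker's inequality finishes the proof. ∎

### 2.6 Proof of the TV bounds

Take $s=\mu+\varepsilon$ with $\varepsilon$ small, put $\rho=K^{\mu-\nu+4\varepsilon}$, and work on $\Omega_n$. We use the Gaussian estimates of Lemma E.1. The main step shows that, up to an error $\rho$, the posterior is a translate of $\gamma_m$.

**Proposition 2.13.** Let $m$ be admissible, and suppose $e=\mathcal M(m)-m$ satisfies $\sqrt n\|e\|_0\lesssim1$. Define $z_m\in H^\alpha$ by
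$$Q_m(z_m,v)=-n\langle e,J_{\hat\theta_m}v\rangle\quad\text{for all }v\in H^\alpha, \tag{2.6}$$
and let $\tilde\gamma=\mathcal N(\hat\theta_m+z_m,Q_m^{-1})$. Then $Q_m(z_m)\lesssim n\|e\|_0^2$ and $\operatorname{TV}(\pi_\Theta,\tilde\gamma)\lesssim\rho$.

*Proof.* The first claim follows by taking $v=z_m$. Hence $d\tilde\gamma/d\gamma_m$ is bounded in $L^2(\gamma_m)$, and both $\pi_\Theta(\mathcal U^c)$ and $\tilde\gamma(\mathcal U^c)$ are $o(\rho)$. It remains to compare the measures conditioned on $\mathcal U$.

Write $\theta=\hat\theta_m+h$, and let $J$ and $G''$ be the first two derivatives of $G$ at $\hat\theta_m$. Put
$$r=Y-m-G(\hat\theta_m),\qquad \Xi(h)=G(\theta)-G(\hat\theta_m)-Jh .$$
The minimizer is interior, so $\langle\hat\theta_m,\cdot\rangle_\alpha=-D\Psi_m(\hat\theta_m)$. By the Cameron–Martin formula, $d\tilde\gamma/d\pi\propto e^F$ on $\mathcal U$, where
$$F(\theta)=\Psi_0(\theta)-D\Psi_m(\hat\theta_m)h-\tfrac12D^2\Psi_m(\hat\theta_m)[h,h]-n\langle e,Jh\rangle .$$
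Differentiating, and using $Y-G(\theta)=r+m-Jh-\Xi(h)$, gives
$$DF(\theta)v=n\langle\Xi(h)-\mathcal M(m),J_\theta v\rangle+n\langle Jh+e,(J_\theta-J)v\rangle-n\langle r,y\rangle, \tag{2.7}$$
where $y=(J_\theta-J)v-G''[h,v]$.

By Lemma 2.12 and Cauchy–Schwarz, it suffices to dominate each term, for $\theta\in\mathcal U$ and $\|v\|_{\mathsf H}\le1$, by a function of $h$ with $L^4(\gamma_m)$ norm $O(\rho)$.

Choose finite $q_0>2$ and $q\ge6$ with $H^\varepsilon\subset L^{q_0}$ and $1/q_0+2/q\le1/2$. By (2.2), $\|v\|_{L^{q_0}}\lesssim K^{\varepsilon-\alpha}$. The variable
$$X=K^\nu\big(\|h\|_{L^q}+K^{-s}\|h\|_s\big)$$
has bounded moments of every order.

*First term.* Since $\sqrt n\|J_\theta v\|_0\lesssim1$, Taylor's formula and Assumption 2.2 bound this term by a constant times
$$\sqrt n\,\big\|G''[h,h]-\mathbb EG''[h,h]\big\|_0+\sqrt n\,K^{-3\nu}X^3 .$$
Here $\sqrt nK^{-3\nu}=K^{\kappa+d/2-2\nu}\le\rho$. Let $h'$ be an independent copy of $h$. Apply (E.1) with $t=\kappa$ to $G''[h,\cdot]$, conditionally on $h$. This gives
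$$\begin{aligned}
n\,\mathbb E\big\|G''[h,h]-\mathbb EG''[h,h]\big\|_0^2&=2n\,\mathbb E\|G''[h,h']\|_0^2\\
&\lesssim nK^{-2\nu}\big(K^{2(s-\kappa+\varepsilon-\alpha)}+K^{-2\kappa-2\nu}\big)\\
&=K^{2(s+\varepsilon-\nu)}+K^{d-2\nu}\lesssim\rho^2 .
\end{aligned}$$
Equivalence of moments in a Gaussian chaos gives the $L^4$ bound.

*Second term.* Assumption 2.2 gives $\|(J_\theta-J)v\|_\kappa\lesssim XK^{\varepsilon-\alpha-\nu}$. By (E.1) with $t=0$,
$$n\,\mathbb E\|Jh\|_{-\kappa}^2\lesssim K^{2(s-\kappa)}+K^{d-2\kappa}\lesssim K^{2(s-\kappa)} .$$
The same bound holds for $n\|e\|_{-\kappa}^2$. Pairing $\mathcal Y^{-\kappa}$ with $\mathcal Y^\kappa$, the term has $L^4$ norm at most a constant times
$$\sqrt n\,K^{s-\kappa}K^{\varepsilon-\alpha-\nu}=K^{s+\varepsilon-\nu}\le\rho .$$

*Third term.* Assumptions 2.2 and 2.1 give, respectively,
$$\|y\|_\kappa\lesssim X^2K^{\varepsilon-\alpha-2\nu},\qquad \|y\|_{\kappa+s}\lesssim X^2K^{3s-\alpha-2\nu}.$$
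By interpolation, $\|y\|_s\lesssim X^2K^{\varepsilon+3(s-\kappa)-\alpha-2\nu}$. We have $r=n^{-1/2}W+r'$ with $\|r'\|_0\lesssim\sqrt{p/n}$. Also $\|W\|_{-s}\le\log K$ on $\Omega_n$, by (A.1). Therefore
$$n|\langle r,y\rangle|\lesssim X^2\big(K^{\kappa+d/2-2\nu+\varepsilon}+K^{3\mu-2\kappa-2\nu+4\varepsilon}\log K\big)\lesssim X^2\rho .$$
The last step uses $\nu>\mu$ and $\mu\le2\kappa$. ∎

**Lemma 2.14.** Uniformly over admissible $m$, we have $K^{2\nu}\mathcal M(m)\to\mathsf m(\theta^*)$. In particular, $\mathcal M(m)$ is admissible for large $n$. For admissible $m,m'$,
$$\|\mathcal M(m')-\mathcal M(m)\|_0\lesssim K^{\kappa+s-2\nu}\|m'-m\|_0 .$$

*Proof.* The limit follows from Lemma 2.4, (2.3) and (E.2). Admissibility follows from $\Delta_n=o(\sqrt p)$. Subtracting the two stationarity equations gives
$$\bar Q(\hat\theta_{m'}-\hat\theta_m,v)=-n\langle m'-m,J_{\hat\theta_{m'}}v\rangle, \tag{2.8}$$
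where $\bar Q$ is the average of the forms (2.3) along the segment joining the minimizers. With $\delta=\sqrt n\|m'-m\|_0$, it follows that $\|\hat\theta_{m'}-\hat\theta_m\|_{\mathsf H}\lesssim\delta$ and $\|\hat\theta_{m'}-\hat\theta_m\|_s\lesssim\tau\delta$.

By (2.4) and Assumption 2.1, $|Q_{m'}(v)-Q_m(v)|\lesssim\tau\delta\|v\|_{\mathsf H}^2$. Now (E.2) bounds the difference by a constant times $\tau\delta K^{-2\nu}$, and $\sqrt n\,\tau K^{-2\nu}=K^{\kappa+s-2\nu}$. ∎

*Proof of Theorems 2.7 and 2.8 and Corollary 2.9.* Lemma 2.14 gives
$$\sqrt n\,\|m_{j+1}-m_j\|_0\lesssim\Delta_nK^{j(\kappa+s-2\nu)} .$$
Two Gaussians with precision $Q$ whose means differ by $z$ have TV distance $2\Phi(\sqrt{Q(z)}/2)-1$. The TV bound in Theorem 2.8 therefore follows from Proposition 2.13, after decreasing $\varepsilon$. It is trivial when the last displayed bound exceeds one.

Next, consider (2.6) for $z_0$, and (2.8) for $\hat\theta_{m_j}-\hat\theta_0$. Both have the form $Q(z,v)=-n\langle m,Jv\rangle$, with
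$$Q=(1+o(1))Q^{\theta^*},\qquad K^{2\nu}m\to\mathsf m(\theta^*),\qquad \|J-J_{\theta^*}\|_{H^{-\kappa}\to\mathcal Y}\to0 .$$
Hence $\|z-K^{-2\nu}\beta_n\|_{\mathsf H}=o(\Delta_n)$, where $\beta_n$ minimizes
$$\|J_{\theta^*}v+\mathsf m(\theta^*)\|_0^2+n^{-1}\|v\|_\alpha^2=\text{const}+\|J_{\theta^*}(v-\beta)\|_0^2+n^{-1}\|v\|_\alpha^2 .$$
Since $H^\alpha$ is dense in $H^{-\kappa}$, the last two terms tend to zero at $v=\beta_n$. Consequently
$$K^{2\nu}z\to\beta\ \text{ in }H^{-\kappa},\qquad Q(z)=(B^2+o(1))\Delta_n^2 .$$
This proves (2.5). Because $\mu<\kappa+d/2$, we have $\rho=o(\Delta_n)$ for small $\varepsilon$. Proposition 2.13 with $m=0$ then proves parts 1 and 2 of Theorem 2.7.

Finally let $\nu<\kappa+d/2$ and $\psi\in H^\kappa$. Under every $\gamma_m$, the standard deviation of $\langle\theta,\psi\rangle$ is $O(n^{-1/2})=o(K^{-2\nu})$. Thus $K^{2\nu}\langle\theta-\hat\theta_0,\psi\rangle$ tends to $0$ under $\gamma_0$. By Theorem 2.8 with large $j$, it tends to $\langle\beta,\psi\rangle$ under $\pi_\Theta$. This proves the corollary. It also proves part 3, since $B>0$ implies $\beta\ne0$. ∎

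## 3 Application to elliptic inverse problems

### 3.1 Set-up

Write $f=e^\theta$.

**Schrödinger equation.** Let $d\le3$, and let $g>0$ be smooth. Set $L_\theta=-\Delta+f$ and $G(\theta)=u=L_\theta^{-1}g$. Here $\mathcal Y^t=H^t$ and $\kappa=\mu=2$.

**Darcy flow.** Let $d\in\{2,3\}$. Let $g_1,g_2,\dots$ be a finite or infinite family of smooth mean-zero sources, with $\sup_jj^t\|g_j\|_t<\infty$ for every $t$. Set
$$L_\theta=-\nabla\cdot f\nabla,\qquad u_j=L_\theta^{-1}g_j,\qquad G(\theta)=(u_j)_j,\qquad A_\theta=\sum_j\nabla u_j\nabla u_j^{\top}.$$
The inverse acts on mean-zero functions and is zero on constants. We take $\mathcal Y=\ell^2(L^2)$, and give Fourier mode $k$ of component $j$ the weight $j\langle k\rangle$. Here $\kappa=1$ and $\mu=d/2$.

We call the sources *complete* if their span contains every mean-zero trigonometric polynomial. An example is the nonconstant Fourier modes with rapidly decreasing nonzero amplitudes.

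**Proposition 3.1.** Both problems satisfy Assumptions 2.1–2.3. Let $s>\mu$.

1. In the Schrödinger problem, every $\theta\in H^s$ is elliptic and is determined within $H^s$ by $G(\theta)$.
2. The same holds for Darcy flow whenever $A_\theta(x)$ is positive definite at every $x$. This is automatic for complete sources.
3. For the Schrödinger problem, and for Darcy flow with complete sources, Assumption 2.10 holds for all $\nu>0$. If $\nu>\mu$, then $B(\theta)>0$ for $\Pi$-almost every $\theta$.

The proof is in Appendix D. Part 2 shows that Theorems 2.7 and 2.8 also apply to finitely many sources whose pressure gradients span $\mathbb R^d$ everywhere.

### 3.2 Thresholds for the Gaussian prior

**Theorem 3.2.** Consider the Schrödinger problem, or Darcy flow with complete sources. Let $\pi$ be the posterior for the unconditioned prior $\Pi$.

1. Let $\nu>\mu$. For $\Pi$-almost every $\theta^*$ with $\|\theta^*\|_{\bar s}<R$, in probability,
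$$\operatorname{TV}(\pi,\gamma_0)\longrightarrow\begin{cases}0,&\nu>\kappa+d/2,\\ 2\Phi(B(\theta^*)/2)-1\in(0,1),&\nu=\kappa+d/2,\\ 1,&\nu<\kappa+d/2.\end{cases}$$
In all three cases, $\operatorname{TV}(\pi,\gamma_{m_j})\to0$ for a sufficiently large fixed $j$.
2. Let $\nu\le\kappa$ and $\theta^*\sim\Pi$. No data-dependent Gaussian has expected TV error tending to zero. If $\nu<\kappa$, the expected error tends to one.

*Proof.* Part 2 follows from Theorem 2.11 and Proposition 3.1. In part 1, almost every such $\theta^*$ is regular and has $B>0$. It therefore suffices to show $\pi(\Theta)\to1$, for which we use Doob's argument.

Realize the experiments as $nY=nG(\theta^*)+W_n$, with $(W_t)$ a cylindrical Brownian motion. The observation at time $n$ is sufficient for the path up to that time, so $\pi(\Theta)$ is a martingale when $\theta^*\sim\Pi$. The whole path determines $G(\theta^*)$. Since $G$ is injective and $G(\Theta)$ is compact, it determines $1_\Theta(\theta^*)$. Hence $\pi(\Theta)\to1_\Theta(\theta^*)$ almost surely. ∎

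### 3.3 Additional details on the constant

Let
$$c_*=(2\pi)^{-d}\int_0^\infty\frac{t^{d-1}\,dt}{t^{-2\kappa}+t^{2\alpha}} .$$
For the Schrödinger problem, Appendix D gives
$$\beta=-\tfrac12c_*|S^{d-1}|\,(fu)^{-2\nu/(\alpha+2)},\qquad \mathsf m=-J_\theta\beta. \tag{3.1}$$
Thus $\beta$ is strictly negative. For $2<\nu<2+d/2$, Corollary 2.9 applies to every smooth nonnegative $\psi\not\equiv0$. The LA places every such average too high, by a diverging number of standard deviations.

For Darcy flow,
$$\mathsf m_j=L_\theta^{-1}\nabla\cdot(fM\nabla u_j),\qquad M(x)=c_*\int_{S^{d-1}}\frac{\tfrac12I-\omega\omega^{\top}}{(\omega^{\top}A_\theta(x)\omega)^{\nu/(\alpha+1)}}\,d\omega. \tag{3.2}$$
So $K^{-2\nu}\mathsf m$ is the first-order response to replacing the conductivity $f$ by the effective tensor $f(I+K^{-2\nu}M)$. When $A_\theta$ is scalar, $M$ is a positive multiple of $(\frac12-\frac1d)I$. This is the classical small-variance coefficient for the effective conductivity of a log-normal medium [17]. The leading error of the LA is therefore the omitted homogenization of the scales that the data do not resolve.

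## A Proof of the concentration result

Put $|y|_+^2=\|y\|_0^2+K^{-2\kappa-2s}\|y\|_{\kappa+s}^2$. The squared dual norm of $W$ is a weighted chi-square sum, with weights at most one and total weight $O(p)$. Also $\mathbb E\|W\|_{-s}^2<\infty$. Hence, for large $C$, the event
$$\Omega_n=\big\{|\langle W,y\rangle|\le C\sqrt p\,|y|_+\text{ for all }y,\quad\|W\|_{-s}\le\log K\big\} \tag{A.1}$$
has probability tending to one. We work on $\Omega_n$, with $n$ large.

Subtract a constant from $\Psi_m$ so that
$$\Psi_m(\theta)=\tfrac n2\|G(\theta)-G(\theta^*)\|_0^2-\sqrt n\,\langle W-\sqrt n\,m,\,G(\theta)-G(\theta^*)\rangle .$$

**Bounds on the likelihood.** Write $h=\theta-\theta^*$. By Assumption 2.1 and ellipticity, there is an open $H^s$ ball $\mathcal V$ about $\theta^*$ on which $\|G(\theta)-G(\theta^*)\|_0\asymp\|h\|_{-\kappa}$ and
$$\sqrt n\,|D^kG_\theta[v_1,\dots,v_k]|_+\lesssim\|v_1\|_{\mathsf D}\prod_{i\ge2}\|v_i\|_s\le\tau^{k-1}\prod_i\|v_i\|_{\mathsf D}. \tag{A.2}$$
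The set $\Theta\setminus\mathcal V$ is compact in $H^s$. On it, identifiability gives $\Psi_m\ge cn-C\sqrt{np}\ge cn/2$. On $\mathcal V$,
$$cn\|h\|_{-\kappa}^2-C\sqrt p\,\|h\|_{\mathsf D}\le\Psi_m(\theta)\le C(\|h\|_{\mathsf D}^2+p). \tag{A.3}$$

Let $\theta_K=P_K\theta^*$. Regularity gives
$$\|\theta_K\|_\alpha+\|\theta_K-\theta^*\|_{\mathsf D}\lesssim\sqrt p,\qquad \|\theta_K-\theta^*\|_{\bar s}\to0 .$$
Define $\zeta(\theta)=\tau^{-1}\|\theta-P_K\theta\|_s\le\|\theta\|_\alpha$. Splitting at frequency $K$ gives $\|h\|_{\mathsf D}\lesssim\sqrt n\|h\|_{-\kappa}+\zeta(\theta)+\sqrt p$. Completing the square in (A.3) then yields
$$\Psi_m(\theta)\ge\sqrt p\,\|h\|_{\mathsf D}-C\big(p+\sqrt p\,\zeta(\theta)\big),\qquad\theta\in\mathcal V. \tag{A.4}$$

**The posterior.** We use the standard Gaussian small-ball argument. Let
$$\mathcal B=\{v:\|v\|_{\mathsf D}\le C\sqrt p,\ \|v\|_{\bar s}\le c\},$$
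with $C$ large, and $c$ small enough that $\theta_K+\mathcal B\subset\Theta\cap\mathcal V$. By Lemma E.1, the centered Gaussian with Cameron–Martin norm $\|\cdot\|_{\mathsf H}$ gives $\mathcal B$ mass at least $1/2$. Its density with respect to $\Pi$ is at most
$$\prod_k\big(1+(K/\langle k\rangle)^{2\alpha+2\kappa}\big)^{1/2}\le e^{Cp}.$$
By symmetry of $\mathcal B$ and the Cameron–Martin formula,
$$\Pi(\theta_K+\mathcal B)\ge e^{-\|\theta_K\|_\alpha^2/2}\,\Pi(\mathcal B)\ge e^{-Cp}.$$
With (A.3), this gives $\int_\Theta e^{-\Psi_0}d\Pi\ge e^{-Cp}$.

The seminorm $\zeta$ is $1$-Lipschitz in the Cameron–Martin norm, and $\mathbb E_\Pi\zeta^2\lesssim p$. Gaussian concentration and (A.4) imply
$$\int_{\mathcal V}e^{\sqrt p\,\|h\|_{\mathsf D}-\Psi_0}\,d\Pi\le e^{Cp}.$$
Hence $\pi_\Theta(\mathcal U^c)\le e^{(C-C_0)p}+e^{Cp-cn/2}\le e^{-p}$ for large $C_0$.

**The derivatives.** On $\mathcal U$ we have $\|h\|_s\lesssim\tau\sqrt p=K^{s-\nu}$, so $\mathcal U\subset\mathcal V$. The residual $r=Y-m-G(\theta)$ satisfies $\sqrt n|\langle r,y\rangle|\lesssim\sqrt p\,|y|_+$ there. Now
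$$D^2\Psi_m(\theta)[v,v]=n\|J_\theta v\|_0^2-n\langle r,D^2G_\theta[v,v]\rangle ,$$
so (A.2) gives (2.3). Differentiating once more gives (2.4), with constant $O(\tau+\sqrt p\,\tau^2)=O(\tau)$.

**The MAP and the LA.** A minimizer exists by compactness and lower semicontinuity. The minimum is at most $Cp$, by comparison with $\theta_K$, so every minimizer lies in $\mathcal V$. Then (A.4) and $\zeta\le\|\cdot\|_\alpha$ give
$$\|\hat\theta_m\|_\alpha+\|\hat\theta_m-\theta^*\|_{\mathsf D}\lesssim\sqrt p .$$
For large $C_0$, every minimizer therefore lies in the convex set $\mathcal U$, and (2.3) gives uniqueness. We also obtain $\|\hat\theta_m-\theta_K\|_{\mathsf H}\lesssim\sqrt p$, so $\|\hat\theta_m-\theta^*\|_{\bar s}\to0$ by (2.2).

Under $\gamma_m$, the variable $\|\theta-\hat\theta_m\|_{\mathsf D}$ has mean $O(\sqrt p)$ and Cameron–Martin Lipschitz constant $O(1)$. The variable $K^{\nu-\bar s}\|\theta-\hat\theta_m\|_{\bar s}$ has bounded moments of all orders. Together these give the bound on $\gamma_m(\mathcal U^c)$. ∎

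## B Proof of Lemma 2.4

For $\theta'$ near $\theta$ in $H^s$, Assumption 2.1 gives $|Q^\theta(v)-Q^{\theta'}(v)|\lesssim\|\theta-\theta'\|_s\|v\|_{\mathsf H}^2$. By Lemma E.1, the maps $\theta\mapsto K^{2\nu}\mathbb ED^2G_\theta[h,h]$ are locally bounded and locally Lipschitz into $\mathcal Y^\kappa$, uniformly in $n$. The embedding $\mathcal Y^\kappa\subset\mathcal Y$ is compact. It therefore suffices to prove convergence to (2.1) for smooth $\theta$ and each basis vector $\psi$.

Let $H$ be the operator of the form $\langle\psi,D^2G_\theta\rangle$, let $\mathcal C=(Q^\theta)^{-1}$, and let $e_k=(2\pi)^{-d/2}e^{ik\cdot x}$. Then
$$K^{2\nu}\,\mathbb E\langle Hh,h\rangle=K^{-d}\sum_kK^{2\alpha}\langle\mathcal Ce_k,He_k\rangle. \tag{B.1}$$
Fix $\xi\ne0$, take $k=\lfloor K\xi\rfloor$, and put $\chi=(a_\theta(\cdot,\xi)+|\xi|^{2\alpha})^{-1}$. The action of a classical operator on an oscillating function gives, in $L^2$,
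$$K^{-2\alpha}\mathcal C^{-1}(\chi e_k)=e_k+o(1),\qquad He_k=b_{\theta,\psi}(\cdot,\xi)e_k+o(1).$$
By (2.2), $K^{2\alpha}\mathcal C$ is uniformly bounded on $L^2$. Hence $K^{2\alpha}\mathcal Ce_k=\chi e_k+o(1)$, and the summand in (B.1) tends to $(2\pi)^{-d}\int\chi\,b_{\theta,\psi}\,dx$.

We also have $|\langle\mathcal Ce_k,He_k\rangle|\le\|e_k\|_{-\alpha}\|He_k\|_{-\alpha}\lesssim\langle k\rangle^{-2\alpha}$. The summand is thus $O((1+|\xi|)^{-2\alpha})$, which is integrable. Writing (B.1) as an integral over $\xi$ and applying dominated convergence proves (2.1). ∎

## C Proof of Theorem 2.11

Write $\theta$ for the truth, and let $\mathbb P$ be the joint law of $(Y,\theta)$. Let $\mathbb Q$ have the same $Y$-marginal, with conditional law $\gamma_Y$. Their common part $\mathbb M=\mathbb P\wedge\mathbb Q$ has mass $1-\mathbb E\operatorname{TV}(\pi,\gamma_Y)$.

Let $\Lambda=\ell_nK$, where $\ell_n\to\infty$ is chosen below, and put
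$$\delta_n=\sqrt n\,\Lambda^{-2\nu-d/2}=K^{\kappa-\nu}\ell_n^{-2\nu-d/2}.$$
Write $\theta=\theta'+w$, with $w$ the component in $E_\Lambda$. Let $x\in\mathbb R^N$, $N\asymp\Lambda^d$, be the coordinates of $w$ in the $H^\alpha$-orthonormal Fourier basis. Under $\mathbb P$, the vector $x$ is standard Gaussian and independent of $(\theta',W)$.

Fix $0<\sigma<\min(\nu,1)/5$. With probability tending to one, $w$ lies in the convex set
$$\mathcal S=\{w\in E_\Lambda:\|w\|_0\le C\Lambda^{-\nu},\ \|w\|_{C^\sigma}\le\Lambda^{2\sigma-\nu}\}.$$
On that event, $\theta'+\mathcal S$ shrinks to $\theta$ in $c^\sigma$. The constants of Assumption 2.2 on $\theta'+\mathcal S$ are therefore functions of $\theta'$ that are bounded in probability.

**Step 1: a quadratic relation.** Let $\psi=J_{\theta'}\phi$, and consider
$$\langle W,\psi\rangle=\sqrt n\,\langle Y,\psi\rangle-\sqrt n\,\langle G(\theta'+w),\psi\rangle .$$
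Expand the last term to second order in $x$. A vector $v\in E_\Lambda$ with $\|v\|_\alpha=1$ has $\|v\|_{L^{q_0}}\lesssim\Lambda^{\sigma-\alpha}$ for some $q_0>2$. By Assumption 2.2, the Lipschitz constant in $x$ of the remainder on $\mathcal S$ is
$$O_{\mathbb P}\big(\sqrt n\,\Lambda^{4\sigma-2\nu}\Lambda^{\sigma-\alpha}\big)=O_{\mathbb P}(\delta_n\Lambda^{5\sigma-\nu}).$$
Extend the remainder to $\mathbb R^N$ with the same Lipschitz constant, and apply Gaussian concentration given $\theta'$. We obtain
$$\langle W,\psi\rangle=P(x)+o_{\mathbb P}(\delta_n), \tag{C.1}$$
where $P$ is a quadratic polynomial with $(Y,\theta')$-measurable coefficients. Its Hessian $\mathsf A$ is the matrix of $-\sqrt nH_{\theta'}$.

By Assumption 2.10, for each $\eta>0$ there are $c_1,C_1>0$ such that, for large $n$ and with $\mathbb P$-probability at least $1-\eta$,
$$\|\mathsf A\|_{\mathrm{HS}}\ge c_1\delta_n,\qquad \|\mathsf A\|_{\mathrm{op}}\le C_1\delta_n/\sqrt N. \tag{C.2}$$

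**Step 2: the posterior remains spread out.** Let $\mathcal L$ be the conditional density of $x$ given $(Y,\theta')$, relative to the standard Gaussian. At the true $x$,
$$\mathcal L^{-1}=\mathbb E_{\tilde w}\exp\big(\sqrt n\langle W,D\rangle-\tfrac n2\|D\|_0^2\big),\qquad D=G(\theta'+\tilde w)-G(\theta),$$
where $\tilde w$ is an independent copy of $w$.

The set $G(\theta'+\mathcal S)$ lies in a $\mathcal Y^\kappa$ ball of radius $O_{\mathbb P}(K^{-\nu})$. By the usual volume bound for ellipsoids, the unit ball of $\mathcal Y^\kappa$ is covered by $e^{Cp}$ balls of $\mathcal Y$-radius $K^{-\kappa}$. Given $\theta'$, we can thus partition $\mathcal S$ into at most $e^{Cp}$ cells whose images have diameter $O_{\mathbb P}(\sqrt{p/n})$.

With probability tending to one, the cell containing $w$ has Gaussian mass at least $e^{-(C+1)p}$. Jensen's inequality on that cell gives $(\log\mathcal L)_+=O_{\mathbb P}(p)=o_{\mathbb P}(N)$. Consequently, if $\mathcal D\subset\mathbb R^N$ is $(Y,\theta')$-measurable and has standard Gaussian mass at most $e^{-cN}$, then
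$$\mathbb P(x\in\mathcal D)\le\mathbb P(\log\mathcal L>cN/2)+e^{-cN/2}\to0. \tag{C.3}$$

**Step 3: anticoncentration.** Let $P'$ be any quadratic polynomial with Hessian $\mathsf A$ and $(Y,\theta')$-measurable coefficients. We claim that
$$\mathbb M\big(|P'(x)|\le t_n\delta_n\big)\to0\quad\text{whenever }t_n\to0. \tag{C.4}$$
Under $\mathbb Q$, the conditional law of $x$ given $(Y,\theta')$ is some $\mathcal N(a,\Sigma)$. Let $\mathsf P$ project onto the eigenvectors of $\Sigma$ with eigenvalue below $1/4$, and let $k$ be its rank. Put $c_2=c_1^2/(4C_1^2)$.

Suppose $k\ge c_2N$. By chi-square bounds, the set $\{|\mathsf P(x-a)|^2\le k/2\}$ has conditional $\mathbb Q$-probability at least $1-e^{-cN}$. By Anderson's inequality, its standard Gaussian mass is at most $e^{-cN}$. Thus (C.3) gives $\mathbb M(k\ge c_2N)\to0$.

Suppose instead that $k<c_2N$ and (C.2) holds. The conditional variance of $P'$ under $\mathbb Q$ is at least
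$$\tfrac12\|\Sigma^{1/2}\mathsf A\Sigma^{1/2}\|_{\mathrm{HS}}^2\ge\tfrac1{32}\big(\|\mathsf A\|_{\mathrm{HS}}^2-2k\|\mathsf A\|_{\mathrm{op}}^2\big)\ge\tfrac1{64}c_1^2\delta_n^2 .$$
The Carbery–Wright inequality [6] states that a quadratic polynomial $P'$ of a Gaussian vector satisfies
$$\Pr\big(|P'|\le t\,(\mathbb EP'^2)^{1/2}\big)\le C\sqrt t,$$
with an absolute constant $C$. Hence the upper limit in (C.4) is at most $\eta$, which was arbitrary.

**Step 4: the case $\nu<\kappa$.** Take $\ell_n=\log n$, so that $\delta_n\to\infty$. Since $\langle W,\psi\rangle=O_{\mathbb P}(1)$, relation (C.1) gives $P(x)=o_{\mathbb P}(\delta_n)$. By (C.4), the mass of $\mathbb M$ tends to zero.

**Step 5: the case $\nu=\kappa$.** Suppose $\operatorname{TV}(\mathbb P,\mathbb Q)\to0$ along a subsequence. Let $\mathbb P'$ and $\mathbb Q'$ be their images under $\theta\mapsto\theta+n^{-1/2}\phi$. Then $\operatorname{TV}(\mathbb P',\mathbb Q')\to0$ as well. Differentiability of $G$ and the Cameron–Martin formula give
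$$\log\frac{d\mathbb P'}{d\mathbb P}=-\langle W,J_\theta\phi\rangle-\tfrac12\|J_\theta\phi\|_0^2+o_{\mathbb P}(1). \tag{C.5}$$
In particular, the left side is bounded in probability.

Take densities $\mathsf p,\mathsf q,\mathsf p',\mathsf q'$ with respect to a common dominating measure. Then $\mathsf q/\mathsf p\to1$ and $(\mathsf q'-\mathsf p')/\mathsf p\to0$ in $\mathbb P$-probability. Hence (C.5) also holds with $\log(\mathsf q'/\mathsf q)$ on the left.

A Gaussian measure and its translate are either singular or have a measurable affine log density ratio. So, $\mathbb Q$-almost surely where it is finite, $\log(\mathsf q'/\mathsf q)$ is affine in $x$ for fixed $(Y,\theta')$.

The error in (C.5) does not depend on $\ell_n$. Replacing $J_\theta\phi$ by $\psi$ adds $O_{\mathbb P}(K^{2\sigma-\nu})$. Choose $\ell_n\to\infty$ so slowly that both errors are $o_{\mathbb P}(\delta_n)$. Then (C.1) yields
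$$P(x)+\tfrac12\|\psi\|_0^2+\log(\mathsf q'/\mathsf q)=o_{\mathbb P}(\delta_n).$$
This contradicts (C.4), because the mass of $\mathbb M$ tends to one. ∎

## D Proofs for the inverse problems

Let $\partial=\nabla$ for Darcy flow and $\partial=I$ for the Schrödinger equation. Put $S=L_\theta^{-1}\partial^*$ and $\Gamma=\partial S$. In the Schrödinger problem, the index $j$ takes a single value.

### D.1 Assumptions 2.1–2.3

For $\theta\in H^s$, $s>\mu$, let $X$ be $H^{-\kappa}$, $L^2$ or $H^s$. For $\theta\in c^\sigma$, let $X$ be $C^\sigma$ or $L^q$ with $2\le q<\infty$. In each case the parameter space is a Banach algebra that acts boundedly on $X$ by multiplication.

For the Schrödinger equation, $L_\theta(1-\Delta)^{-1}$ is the identity plus a compact operator on $X$. Its kernel lies in $L^2$, and is trivial by coercivity. So this operator is invertible.

For Darcy flow, let $\mathcal R=\nabla(-\Delta)^{-1/2}$. Multiplication by any element of the parameter space commutes with $\mathcal R$ up to a compact operator on $X$. For smooth multipliers the commutator has order $-1$, and the general case follows by approximation in norm.

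Hence $T=\mathcal R^*f\mathcal R$ equals $f$ plus a compact operator, and has index zero on the mean-zero subspace of $X$. It is injective by coercivity when $X\subset L^2$, and therefore invertible. Duality covers $H^{-1}$. We have
$$S=(-\Delta)^{-1/2}T^{-1}\mathcal R^*,\qquad \Gamma=\mathcal RT^{-1}\mathcal R^* .$$

In both problems, then, $\Gamma$ is bounded on $X$, and $S:H^t\to H^{t+\kappa}$ is bounded when $X=H^t$. Also $\partial u_j$ belongs to $H^s$ or $C^\sigma$, respectively, with norms that decay rapidly in $j$. All these objects are analytic in $\theta$, since exponentiation and operator inversion are analytic.

Differentiating the inverse shows that $D^ku_j[v_1,\dots,v_k]$ is a finite signed sum of terms
$$S\,(fV_1)\,\Gamma\,(fV_2)\cdots\Gamma\,(fV_l)\,\partial u_j ,$$
where the $V_i$ are products over the blocks of an ordered partition of $v_1,\dots,v_k$. Read such a term from right to left. For Assumption 2.1, it remains in $H^s$ until $v_1$ occurs, and in $H^{-\kappa}$ afterwards. For Assumption 2.2, start from $\partial u_j\in L^\infty$ and apply Hölder's inequality at each step.

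In particular,
$$Du_j[v]=-S(fv\,\partial u_j),\qquad D^2u_j[v,v]=-S(fv^2\partial u_j)+2S\big(fv\,\Gamma(fv\,\partial u_j)\big). \tag{D.1}$$
Let $w_j=L_\theta^{-1}\psi_j$ and $\omega=\xi/|\xi|$. For smooth $\theta$, the symbolic calculus gives Assumption 2.3, with
$$a_\theta=\frac{f^2u^2}{|\xi|^4},\qquad b_{\theta,\psi}=-fuw\qquad\text{(Schrödinger)}, \tag{D.2}$$
$$a_\theta=\frac{\omega^{\top}A_\theta\,\omega}{|\xi|^2},\qquad b_{\theta,\psi}=f\sum_j\nabla w_j^{\top}(2\omega\omega^{\top}-I)\nabla u_j\qquad\text{(Darcy)}. \tag{D.3}$$
Radial integration in (2.1) gives (3.1) and (3.2). These extend to all elliptic $\theta$ covered by Proposition 3.1, by continuity.

### D.2 Ellipticity and identifiability

In the Schrödinger problem, $u>0$ by the maximum principle. Both $fu$ and its reciprocal belong to $H^s$, so (D.1) gives ellipticity. The identity $f=(g+\Delta u)/u$ gives identifiability.

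For Darcy flow, suppose $A_\theta$ is positive definite everywhere, and put $q_j=f\nabla u_j$. By compactness of the torus, a finite sum $A'=\sum_{j\le j_0}q_jq_j^{\top}$ is also positive definite everywhere. We first show that
$$h\in H^s,\quad\nabla\cdot(hq_j)=0\text{ for all }j\quad\Longrightarrow\quad h=0. \tag{D.4}$$
The equations say $q_j\cdot\nabla h=g_jh$, so
$$\nabla h=h\,A'^{-1}\sum_{j\le j_0}g_jq_j .$$
The right side is continuous. By uniqueness for linear ODEs along lines, $h$ either vanishes identically or has a strict sign. Testing against $u_j$ gives $\int hf|\nabla u_j|^2=0$, which excludes the second case. This proves (D.4).

If $G(\theta')=G(\theta)$, then (D.4) applies to $h=e^{\theta'-\theta}-1$. This gives identifiability.

Next, $\|Du_j[h]\|_0\asymp\|\mathcal R^*(hq_j)\|_{-1}$. The commutator property shows that
$$-\mathcal R^*\sum_{j\le j_0}A'^{-1}q_j\,\mathcal R^*(hq_j)=h+\mathcal Kh,$$
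with $\mathcal K$ compact on both $H^{-1}$ and $H^s$. Hence $\|h\|_{-1}\lesssim\|J_\theta h\|_0+\|\mathcal Kh\|_{-1}$.

The operator $I+\mathcal K$ has index zero on both spaces, and $H^s$ is dense in $H^{-1}$, so its two kernels coincide. Thus $\ker J_\theta\subset H^s$, and (D.4) shows that $J_\theta$ is injective on $H^{-1}$. The usual compactness argument then removes the term $\|\mathcal Kh\|_{-1}$, which proves ellipticity.

For complete sources, the span of the $u_j$ is dense in the mean-zero part of $H^{s+1}\subset C^1$. Their gradients therefore span $\mathbb R^d$ at every point.

### D.3 Positivity of the constant

For the Schrödinger problem, $B>0$ by (3.1). For Darcy flow with complete sources, we claim that there are smooth $\theta$ and $\phi$ with
$$\langle J_\theta\phi,\mathsf m(\theta)\rangle\ne0. \tag{D.5}$$
By (3.2), the left side is analytic in $\theta\in H^s$. Lemma E.2 then gives $B>0$ almost surely.

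Suppose the claim is false, and put $z_j=L_\theta^{-1}\mathsf m_j$. By (D.1), $\sum_j\nabla z_j\cdot\nabla u_j\equiv0$ for every smooth $\theta$. Differentiate this identity in the direction $v_t=\cos(tk\cdot x)$, where $k\in\mathbb Z^d\setminus\{0\}$ and $t\to\infty$ through the integers. With $\omega=k/|k|$, the symbol of $\Gamma$ gives, in $L^2$,
$$D(\nabla u_j)[v_t]=-v_t\,\omega\omega^{\top}\nabla u_j+o(1),\qquad D(\nabla z_j)[v_t]=-v_t\,\omega\omega^{\top}\nabla z_j+o(1). \tag{D.6}$$
The second derivative also contains $\nabla L_\theta^{-1}D\mathsf m_j[v_t]$. This term tends to zero, because $v_t\rightharpoonup0$, $D\mathsf m_j$ is bounded on $L^2$, and $\nabla L_\theta^{-1}$ is compact.

It follows that $\sum_j(\omega\cdot\nabla z_j)(\omega\cdot\nabla u_j)=0$ for a dense set of directions. So the symmetric part of $\sum_j\nabla z_j\nabla u_j^{\top}$ vanishes. Since $M$ is symmetric,
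$$\|\mathsf m\|_0^2=-\sum_j\int f\,\nabla z_j^{\top}M\nabla u_j=0 .$$
By completeness, the operator $\nabla\cdot fM\nabla$ vanishes. Thus $M\equiv0$ for every smooth $\theta$.

If $d=3$, this contradicts $\operatorname{tr}M>0$. If $d=2$, it forces $A_\theta$ to be scalar. Indeed, suppose the first coordinate is the eigendirection of a strictly smaller eigenvalue. Then the weight in (3.2) increases strictly with $\omega_1^2$, and $M_{11}<0$.

But $A_\theta$ cannot be scalar for every $\theta$, since (D.6) would then give $DA_\theta[v_t]=-2v_tA_\theta\,\omega\omega^{\top}+o(1)$, which is not scalar. This proves (D.5).

### D.4 Assumption 2.10

Take $\psi=J_\theta\phi$. By (D.1),
$$H_\theta[v,v]=\sum_j\Big(-\int fv^2\,\partial w_j\cdot\partial u_j+2\big\langle fv\,\partial w_j,\Gamma(fv\,\partial u_j)\big\rangle\Big).$$
By Section D.1, this is a bounded form on $L^2$ that is analytic in $\theta\in c^\sigma$. For smooth $\theta$, applying its operator to the Fourier basis gives
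$$\Lambda^{-d}\big\|H_\theta|_{E_\Lambda}\big\|_{\mathrm{HS}}^2\longrightarrow(2\pi)^{-d}\int_{\mathbb T^d}\int_{1<|\xi|<2}b_{\theta,\psi}^2\,d\xi\,dx. \tag{D.7}$$
The left side is equicontinuous in $\theta\in c^\sigma$, because $\dim E_\Lambda\lesssim\Lambda^d$. So (D.7) holds throughout $c^\sigma$, with $b_{\theta,\psi}$ defined by (D.2) or (D.3).

The limit is analytic in $\theta$. By Lemma E.2, it suffices that it be nonzero at one point. For the Schrödinger problem, take $\phi=1$, so that $w=-L_\theta^{-2}(fu)<0$. For Darcy flow, take $\theta$ and $\phi$ from (D.5), applied with any auxiliary smoothness above $\mu$. Formula (2.1) then shows that $b_{\theta,\psi}\not\equiv0$. This completes the proof of Proposition 3.1. ∎

## E Auxiliary results

Let $\mathcal C_n$ be the covariance with Fourier eigenvalues $(n\langle k\rangle^{-2\kappa}+\langle k\rangle^{2\alpha})^{-1}$.

**Lemma E.1.** Let $s>\mu$, and let $h$ be a centered Gaussian with covariance $\lesssim\mathcal C_n$.

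1. For $-\kappa\le t<\nu$ and $q<\infty$, all moments of $K^{\nu-t}\|h\|_t$ and $K^\nu\|h\|_{L^q}$ are bounded in $n$.
2. For a linear map $T$ into $\mathcal Y^t$,
$$\mathbb E\|Th\|_{t-\kappa}^2\lesssim K^{2(s-\kappa)}\sup_{\|v\|_{\mathsf H}\le1}\|Tv\|_t^2+K^{-2\kappa}\,\mathbb E\|Th\|_t^2. \tag{E.1}$$
3. Locally uniformly in $\theta\in H^s$, we have $\|\mathbb ED^2G_\theta[h,h]\|_\kappa\lesssim K^{-2\nu}$. Suppose $h$ and $h'$ have precisions $Q,Q'\asymp\|\cdot\|_{\mathsf H}^2$, with $|Q-Q'|\le\eta\|\cdot\|_{\mathsf H}^2$. Then, for $\theta,\theta'$ in a small ball,
$$\big\|\mathbb ED^2G_\theta[h,h]-\mathbb ED^2G_{\theta'}[h',h']\big\|_\kappa\lesssim K^{-2\nu}\big(\eta+\|\theta-\theta'\|_s\big). \tag{E.2}$$

*Proof.* Summing the eigenvalues gives $\mathbb E\|h\|_t^2\lesssim K^{2(t-\nu)}$ and $\sup_x\mathbb Eh(x)^2\lesssim K^{-2\nu}$. Fubini's theorem and equivalence of Gaussian moments give part 1.

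For part 2, split the norm at $\lambda_i=K$. The high modes give the second term. For the low modes, use
$$\lambda_i^{2t}\,\mathbb E\langle Th,y_i\rangle^2\lesssim\sup_{\|v\|_{\mathsf H}\le1}\|Tv\|_t^2,\qquad \sum_{\lambda_i\le K}\lambda_i^{-2\kappa}\lesssim K^{2(s-\kappa)} .$$

In part 3, Assumption 2.2 with all $q_i=6$ gives the first bound and controls the change in $\theta$. For the change in $Q$, note that $\pm(Q^{-1}-Q'^{-1})\preceq C\eta\,\mathcal C_n$. Thus $Q^{-1}-Q'^{-1}$ is a difference of two covariances, each bounded by $2C\eta\,\mathcal C_n$. The expectation is linear in the covariance, so the first bound gives (E.2). ∎

**Lemma E.2.** Let $X$ be $H^s$ with $s<\nu$, or $c^\sigma$ with $\sigma<\nu$. If $F:X\to\mathbb R$ is real analytic and not identically zero, then $\Pi(F=0)=0$.

*Proof.* The function $F$ is nonzero on some ball. Trigonometric polynomials are dense in $X$. So, for each $\theta$, the affine space $\theta+P_\Lambda X$ meets that ball for all large $\Lambda$. On any such affine space, the zero set of $F$ is Lebesgue-null [4]. Apply Fubini's theorem for each integer $\Lambda$, and take the countable union. ∎

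## References

[1] M. Athans, R. Wishner, A. Bertolini. Suboptimal state estimation for continuous-time nonlinear systems from discrete noisy measurements. *IEEE Trans. Automat. Control*, 1968.

[2] D. Bakry, I. Gentil, M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators.* Springer, 2014.

[3] V. I. Bogachev. *Gaussian Measures.* AMS, 1998.

[4] B. Mityagin. The zero set of a real analytic function. *Math. Notes*, 2020.

[5] D. Calvetti, M. Dunlop, E. Somersalo, A. Stuart. Iterative updating of model error for Bayesian inversion. arXiv:1707.04246.

[6] A. Carbery, J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.*, 2001.

[7] Á. García-Fernández, L. Svensson, M. Morelande, S. Särkkä. Posterior linearization filter: principles and implementation using sigma points. *IEEE Trans. Signal Process.*, 2015.

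[8] S. Gaudlitz, S. Wang. Bernstein–von Mises theorems for Bayesian probabilistic numerics. arXiv:2609.04124.

[9] T. Helin, R. Kretschmann. Non-asymptotic error estimates for the Laplace approximation in Bayesian inverse problems. *Numer. Math.*, 2022.

[10] M. Iglesias, K. Law, A. Stuart. Evaluation of Gaussian approximations for data assimilation in reservoir models. arXiv:1212.1779.

[11] M. Kasprzak, R. Giordano, T. Broderick. How good is your Laplace approximation of the Bayesian posterior? Finite-sample computable error bounds for a variety of useful divergences. *J. Mach. Learn. Res.*, 2025.

[12] Anya Katsevich. Improved dimension dependence in the Bernstein–von Mises theorem via a new Laplace approximation bound. *Inf. Inference*, 2025.

[13] Anya Katsevich. The Laplace approximation accuracy in high dimensions: a refined analysis and new skew adjustment. arXiv:2306.07262.

[14] Anya Katsevich, V. Spokoiny. A unified theory of the high-dimensional Laplace approximation with application to Bayesian inverse problems. arXiv:2509.07952.

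[15] Alexander Katsevich. Discrete to continuum limits in Bayesian inverse problems. arXiv:2607.27408.

[16] Alexander Katsevich, Anya Katsevich. High-dimensional Laplace asymptotics up to the concentration threshold. arXiv:2602.23151.

[17] G. Matheron. *Éléments pour une théorie des milieux poreux.* Masson, 1967.

[18] F. Monard, R. Nickl, G. Paternain. Statistical guarantees for Bayesian uncertainty quantification in non-linear inverse problems with Gaussian process priors. *Ann. Statist.*, 2021.

[19] R. Nickl. Bernstein–von Mises theorems for statistical inverse problems I: Schrödinger equation. *J. Eur. Math. Soc.*, 2020.

[20] R. Nickl, S. Wang. On polynomial-time computation of high-dimensional posterior measures by Langevin-type algorithms. *J. Eur. Math. Soc.*, 2024.

[21] C. Schillings, B. Sprungk, P. Wacker. On the convergence of the Laplace approximation and noise-level-robustness of Laplace-based Monte Carlo methods for Bayesian inverse problems. *Numer. Math.*, 2020.

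[22] V. Spokoiny. Dimension free nonasymptotic bounds on the accuracy of high-dimensional Laplace approximation. *SIAM/ASA J. Uncertain. Quantif.*, 2023.

[23] V. Spokoiny. Bayesian inference for nonlinear inverse problems. arXiv:1912.12694.

[24] L. Tierney, J. Kadane. Accurate approximations for posterior moments and marginal densities. *J. Amer. Statist. Assoc.*, 1986.

[25] U. Villa, N. Petra, O. Ghattas. hIPPYlib: an extensible software framework for large-scale inverse problems governed by PDEs, Part I. *ACM Trans. Math. Software*, 2021.

[26] *High-dimensional skew-symmetric Laplace approximations: sharper error bounds and a hyperbolic refinement.* arXiv:2612.12017.
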